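\documentclass[11pt]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\numberwithin{equation}{section}

\newcommand{\bp}{\mathbb{P}}
\newcommand{\bz}{\mathbb{Z}}
\newcommand{\bq}{\mathbb{Q}}
\newcommand{\br}{\mathbb{R}}
\newcommand{\co}{\mathcal{O}}
\newcommand{\ca}{\mathcal{A}}
\newcommand{\cb}{\mathcal{B}}
\newcommand{\ce}{\mathcal{E}}
\newcommand{\cf}{\mathcal{F}}
\newcommand{\cg}{\mathcal{G}}
\newcommand{\cl}{\mathcal{L}}
\newcommand{\cm}{\mathcal{M}}
\newcommand{\cn}{\mathcal{N}}
\newcommand{\cw}{\mathcal{W}}
\newcommand{\cx}{\mathcal{X}}
\newcommand{\kh}{K_{hol}}
\newcommand{\kt}{K_{top}}
\newcommand{\kx}{K_{ex}}
\newcommand{\kf}{K_{fin}}
\newcommand{\tch}{\widetilde{ch}}
\newcommand{\la}{\longrightarrow}
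\DeclareMathOperator*{\hocolim}{hocolim}

\title[Holomorphic $K$-theory of K\"ahler manifolds]{Holomorphic $K$-theory, Bott inversion, and K\"ahler manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
On a smooth projective variety, holomorphic $K$-theory becomes topological $K$-theory when the Bott class is inverted. We determine the dimensions in which the rational form of this theorem extends to all compact K\"ahler manifolds. We first show that on any compact complex manifold, topological $K$-theory is a direct factor of the Bott inverted ring. We then prove that the complementary factor vanishes rationally on every compact K\"ahler surface, including K3 surfaces and tori that contain no curves. Finally we compute the holomorphic $K$-theory of a very general torus of dimension at least three. It is the sum of the connective $K$-homologies of the torus and of its dual. Thus the theorem fails in every dimension above two, and it does so even for simply connected deformations of projective manifolds.
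\end{abstract}

\maketitle

\section*{Introduction}

Cohen and Lima-Filho \cite{cl} defined the holomorphic $K$-theory $\kh(X)$ of a projective variety by group completing the spaces of holomorphic maps from $X$ to Grassmannians. This is the semi-topological $K$-theory of Friedlander and Walker \cite{fw1}. It carries a Bott class $b\in\kh^{-2}(point)$ and a map to topological $K$-theory. A main application in \cite{cl} is the rational form of a conjecture of Friedlander and Walker: for smooth projective $X$, the map
$$
\beta:\kh^*(X)[1/b]\la\kt^*(X)
$$
is an isomorphism. The integral statement was proved by Friedlander and Walker \cite{fw2,fw3}; see also Walker \cite{walker}, and Antieau and Heller \cite{ah} for singular varieties.

This theorem compares holomorphic families of bundles with continuous ones, and so it can be formulated on any compact complex manifold. The known proofs, however, depend on having many subvarieties. In this paper we ask whether the theorem itself does.

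A nonprojective manifold may have no nonconstant maps to Grassmannians. We therefore follow Blanc's description of semi-topological $K$-theory \cite{blanc,ah}, and build $\kh(X)$ from families of perfect complexes on $X$, parametrized now by complex manifolds. Our first result is that half of the theorem always survives.

\begin{theorem}\label{T:split}
For every compact complex manifold $X$ there is a decomposition of graded rings
$$
\kh^*(X)[1/b]\cong\kt^*(X)\times\kx^*(X),
$$
in which $\beta$ is the first projection. The first factor is the ideal of classes coming from families with finite support.
\end{theorem}

We call $\kx^*(X)$ the \emph{exotic ring} of $X$. Its vanishing is a bimeromorphic invariant, and we will see that it vanishes whenever $X$ can be assembled from projective fibers. The real question concerns manifolds with too few subvarieties for this. The first examples are K3 surfaces and two dimensional tori of algebraic dimension zero, and for these we prove the following.

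\begin{theorem}\label{T:surface}
For every compact K\"ahler surface $X$ the map
$$
\beta:\kh^*(X)[1/b]\otimes\bq\la\kt^*(X)\otimes\bq
$$
is an isomorphism.
\end{theorem}

In higher dimensions the answer changes. Let $ku$ denote the connective $K$-theory spectrum.

\begin{theorem}\label{T:torus}
Let $X$ be a complex torus of dimension $n\geq3$ with no nonzero rational Hodge classes in degrees $2,4,\dots,2n-2$, for example a very general torus. Let $\hat X$ be the dual torus. Then there is an equivalence of $ku$-modules
$$
\kh(X)\simeq(ku\wedge X_+)\vee(ku\wedge\hat X_+).
$$
In particular $\kx^*(X)$ is isomorphic, as a graded group, to the topological $K$-homology of $\hat X$.
\end{theorem}

\begin{corollary}\label{C:main}
The rational Bott inversion theorem holds for all compact K\"ahler manifolds of dimension $n$ if and only if $n\leq2$. For each $n\geq3$ it fails for a simply connected K\"ahler manifold which is a deformation of a projective manifold.
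\end{corollary}

The proof of Theorem \ref{T:split} adapts Segal's model for $K$-homology \cite{segal} and its use by Walker \cite{walker}. The main point of the paper is Theorem \ref{T:surface}. A nonzero exotic ring would give a Chern character for families of sheaves that is blind to sheaves of finite length. We show that such a character is incompatible with Markman's theorem on the cohomology of moduli spaces \cite{markman}. This gives the result on all small deformations of a projective K3 or abelian surface, and Verbitsky's theorem on orbit closures \cite{verb2} then reaches every K3 surface and torus. The result is in the spirit of Taubes' theorem on the stable topology of instanton moduli spaces \cite{taubes}, but we use no gauge theory to prove it. Theorem \ref{T:torus} is a version in families of the description of sheaves on a general torus due to Voisin \cite{voisin} and Verbitsky \cite{verb1}.

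We should say what is not proved here. We obtain nothing new for projective manifolds, and in particular Suslin's conjecture on the range in which $\kh$ and $\kt$ agree is untouched. Theorem \ref{T:surface} holds integrally, and without the K\"ahler hypothesis, for surfaces of positive algebraic dimension. In algebraic dimension zero we prove only the rational statement, and we do not treat non-K\"ahler surfaces.

The paper is organized as follows. Section 1 contains the definitions. In section 2 we compute the $K$-theory of families with finite support and prove Theorem \ref{T:split}. In section 3 we study the exotic ring of a fibration. Theorem \ref{T:surface} is proved in section 4, and Theorem \ref{T:torus} and Corollary \ref{C:main} in section 5.

\section{The holomorphic $K$-theory of a complex manifold}

In this section we define $\kh(X)$ and record its formal properties.

Let $F$ be a presheaf of spectra on the category of complex manifolds. Its \emph{realization} $|F|$ is the spectrum characterized by
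$$
Map(|F|,E)=Map\bigl(F,\ T\mapsto E^{T}\bigr),
$$
where $E^T$ is the spectrum of maps from the underlying space of $T$ to the spectrum $E$. In particular there are natural maps $F(T)\to|F|^T$. We use three standard properties.

\begin{enumerate}
\item[(R1)] Realization preserves homotopy colimits and smash products. So it takes rings to rings and modules to modules.
\item[(R2)] A map which is an equivalence on the stalk at every point of every manifold realizes to an equivalence. This holds because $T\mapsto E^T$ satisfies descent for open hypercovers \cite{di}.
\item[(R3)] Let $D$ be a connected manifold and $F(T)\to F'(T\times D)$ a natural map. It induces a map $|F|\wedge D_+\to|F'|$. So the maps $|F|\to|F'|$ obtained by restricting to two points of $D$ are homotopic.
\end{enumerate}

For a complex manifold $Y$, let $K(Y)$ be the connective $K$-theory spectrum of perfect complexes of $\co_Y$-modules.

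\begin{definition}
The holomorphic $K$-theory of a complex manifold $X$ is the ring spectrum
$$
\kh(X)=|\,T\mapsto K(X\times T)\,|,
$$
and $\kh^{-q}(X)=\pi_q\kh(X)$.
\end{definition}

With smooth varieties in place of complex manifolds this is the construction of \cite{blanc}, which recovers the theory of \cite{cl,fw1} on smooth projective varieties \cite{ah}. We will not need a comparison between the algebraic and the analytic versions.

We call a perfect complex on $X\times T$ a \emph{family} parametrized by $T$. It determines a map from $T$ to the zero space of $\kh(X)$. Derived pullback along a holomorphic map is natural in $T$. By base change, so is derived direct image along a map which is proper on supports.

\begin{lemma}\label{L:point}
There is an equivalence of ring spectra $\kh(point)\simeq ku$, under which a holomorphic vector bundle on $T$ determines its topological $K$-theory class.
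\end{lemma}

\begin{proof}
The stalks of $T\mapsto K(T)$ are the $K$-theory spectra of the local rings $\co_{T,t}$. So stalkwise this presheaf is the group completion of $\coprod_r BGL_r(\co)$. The presheaf $GL_r(\co)$ is represented by the Lie group $GL_r(\mathbb C)$. By (R1) and (R2) the realization is the group completion of $\coprod_rBU(r)$, with its usual sum and product.
\end{proof}

Thus $\kh(X)$ is a $ku$-algebra, and we have the Bott class $b\in\pi_2ku$. Lemma \ref{L:point} gives natural ring maps $K(X\times T)\to ku^{X\times T}$, and hence a ring map $\kh(X)\to ku^X$. We write
$$
R(X)=\kh(X)[1/b],\qquad \beta:R(X)\la KU^X=\kt(X).
$$

\section{Families with finite support and the splitting theorem}

The goal of this section is to prove Theorem \ref{T:split}. Let $X$ be compact and let $O\subset X$ be open. Define $\kf(O)$ to be the realization of the $K$-theory of those perfect complexes on $X\times T$ whose support lies in $O\times T$ and is finite over $T$. It is a module over $\kh(X)$, and $\kf(O)\to\kh(X)$ is a map of modules. The structure sheaf of the diagonal is such a family, parametrized by $O$. It gives a map of $ku$-modules, natural in $O$,
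$$
P:ku\wedge O_+\la\kf(O).
$$

\begin{proposition}\label{P:fin}
Let $\cb$ be a basis for the topology of $X$ consisting of coordinate balls, ordered by inclusion. Then the maps
$$
\hocolim_{B\in\cb}\kf(B)\la\kf(X)\qquad\text{and}\qquad P:ku\wedge X_+\la\kf(X)
$$
are equivalences.
\end{proposition}

\begin{proof}
Fix a point $t$ of a manifold $T$. The germ at $t$ of a family with finite support is the direct sum of its parts at finitely many points $(x,t)$. So the stalk of the presheaf defining $\kf(O)$ has the form $\bigvee_{x\in O}M_x$, where $M_x$ does not depend on $O$. For each $x$ the set of balls in $\cb$ containing $x$ is cofiltered, and so has contractible nerve. The first map therefore comes from a stalkwise equivalence, and (R2) applies. The same property of $\cb$ gives $\hocolim_\cb B\simeq X$, by \cite[Theorem A.3.1]{lurie}.

It remains to show that $P$ is an equivalence for a ball $B$. Equivalently, we must show that the direct image $i_*:ku\to\kf(B)$ from the center is an equivalence. Direct image to the parameter space gives $p_*:\kf(B)\to ku$ with $p_*i_*=1$. Let $B'\Subset B$ be a concentric ball, and let $D$ be a disc containing $0$ and $1$ such that $\lambda B'\subset B$ for all $\lambda\in D$. Pull a family supported in $B'\times T$ back to $B'\times T\times D$, and take its direct image under
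$$
(x,t,\lambda)\mapsto(\lambda x,t,\lambda).
$$
The result is a family with finite support in $B$, parametrized by $T\times D$. By (R3) the map $\kf(B')\to\kf(B)$ is homotopic to $i_*p_*$. Since $\kf(B)$ is the filtered colimit of the $\kf(B')$, the map $i_*$ is surjective on homotopy groups.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:split}]
The composite
$$
KU\wedge X_+\simeq\kf(X)[1/b]\la R(X)\stackrel{\beta}{\la}KU^X
$$
is the slant product with the topological class of $\co_\Delta$. This class is supported on the diagonal. On a normal disc it is the class of a Koszul complex, which is a generator. So it is a Thom class, and the composite is the Poincar\'e duality equivalence.

Let $I\subset\pi_*R(X)$ be the image of $\pi_*\kf(X)[1/b]$. It is an ideal, and we have just seen that $\beta$ maps it bijectively onto $\kt^*(X)$. So $\pi_*R(X)$ is the direct sum of the two ideals $I$ and $\ker\beta$. It is therefore their product as a ring, and we set $\kx^*(X)=\ker\beta$.
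\end{proof}

We denote the unit of $\kx^*(X)$ by $\epsilon_X\in\pi_0R(X)$. This is an idempotent, and the following are equivalent:
$$
\kx^*(X)=0,\qquad\epsilon_X=0,\qquad 1\in I.
$$
The same is true after tensoring with $\bq$.

\section{The exotic ring of a fibration}

In this section we fix $k=\bz$ or $\bq$, and all spectra are taken with coefficients in $k$. We say that a compact complex manifold \emph{satisfies Bott inversion over $k$} if its exotic ring vanishes. We will prove the following.

\begin{theorem}\label{T:fibration}
Let $f:X\to Y$ be a holomorphic map of compact complex manifolds.
\begin{enumerate}
\item If $f$ is locally projective and $Y$ satisfies Bott inversion, then so does $X$.
\item If $f$ is a holomorphic fiber bundle whose base and fiber satisfy Bott inversion, then so does $X$.
\item If $f$ is a modification and $X$ satisfies Bott inversion, then so does $Y$.
\end{enumerate}
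\end{theorem}

\begin{definition}
An open set $O\subset X$ is \emph{small} if $\epsilon_X$ restricts to zero in $\pi_0R(O)$. A compact subset of $X$ is \emph{small} if it has a small neighborhood.
\end{definition}

Open subsets of small open sets are small, and so are finite disjoint unions of them.

\begin{lemma}\label{L:product}
Suppose that $F$ satisfies Bott inversion, and that $F\times B$ is an open subset of $X$, where $B$ is a ball. Then $F\times\{0\}$ is small. In particular, finite sets are small.
\end{lemma}

\begin{proof}
Let $B'\Subset B$ be a concentric ball. Apply (R3) to pullback along the maps $(y,x)\mapsto(y,\lambda x)$. It shows that the restriction $R(F\times B)\to R(F\times B')$ factors through $R(F)$. The restriction of $\epsilon_X$ to $F$ lies in the kernel of $\beta$, which is zero.
\end{proof}

\begin{lemma}\label{L:proj}
Projective space $\bp^m$ satisfies Bott inversion.
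\end{lemma}

\begin{proof}
The Koszul resolution of the diagonal gives
$$
[\co_\Delta]=\sum_{i=0}^m(-1)^i[\co(-i)\boxtimes\Omega^i(i)].
$$
The bundles $\Omega^i(i)$ form a basis of $\kt^0(\bp^m)$. Choose $z\in KU_0(\bp^m)$ which pairs to $1$ with $\Omega^0$ and to $0$ with the others. Then $P(z)$ maps to $[\co]=1$, so that $1\in I$.
\end{proof}

\begin{proposition}\label{P:small}
Let $Z\subset O\subset X$, with $Z$ compact and $O$ open. Let $f:O\to Y$ be a holomorphic map to a compact manifold which satisfies Bott inversion. If $Z\cap f^{-1}(y)$ is small for every $y\in Y$, then $Z$ is small.
\end{proposition}

\begin{proof}
Choose a small open set $V_y\supset Z\cap f^{-1}(y)$. Since $Z$ is compact, $y$ has a compact neighborhood $U_y$ with $Z\cap f^{-1}(U_y)\subset V_y$. The interiors of finitely many $U_y$ cover $Y$. Remove the corresponding closed sets $f^{-1}(U_y)\setminus V_y$ from $O$. After this, $Y$ has a basis $\cb$ of coordinate balls whose preimages in $O$ are small.

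For $B\in\cb$ let $N_B$ be the Bott inverted realization of the $K$-theory of perfect complexes on $O\times T$ with support in $f^{-1}(B)\times T$. The action of $R(O)$ on $N_B$ factors through $R(f^{-1}B)$, and so $N_B[\epsilon_X^{-1}]=0$. The same is then true of $N=\hocolim_\cb N_B$. Since $\epsilon_X$ is idempotent, it annihilates $\pi_*N$.

By hypothesis and Proposition \ref{P:fin}, the unit of $R(Y)$ comes from $\hocolim_\cb\kf(B)[1/b]$. Pulling back along $f$, we see that the unit of $R(O)$ is in the image of the module map $N\to R(O)$. So $\epsilon_X$ is zero in $\pi_0R(O)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:fibration}]
In case (1), each fiber has a neighborhood with a holomorphic map to some $\bp^m$ that is injective on the fiber. So the fibers are small, by Lemmas \ref{L:product} and \ref{L:proj} and Proposition \ref{P:small}. In case (2) they are small by Lemma \ref{L:product}. In both cases we now apply Proposition \ref{P:small} with $Z=O=X$.

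In case (3) we have $Rf_*\co_X=\co_Y$, so that $f_*f^*$ is the identity of $R(Y)$. The class $f^*\epsilon_Y$ lies in the kernel of $\beta$ and so is zero. Hence $\epsilon_Y=0$.
\end{proof}

\begin{corollary}\label{C:bimer}
Bott inversion over $k$ is a bimeromorphic invariant. It holds over $\bz$ for Moishezon manifolds, and for compact complex surfaces of positive algebraic dimension.
\end{corollary}

\begin{proof}
By Hironaka's theorem, a bimeromorphic map $X\dashrightarrow X'$ becomes a modification after a sequence of blowups of $X$. So the first statement follows from (1) and (3). Taking $Y$ to be a point in (1) gives Bott inversion for projective manifolds, and hence for Moishezon manifolds.

A surface of algebraic dimension one has a holomorphic elliptic fibration over a projective curve \cite{bhpv}. This map is locally projective, since small discs transverse to the components of a fiber form a relatively ample divisor near that fiber. So (1) applies again.
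\end{proof}

\section{Bott inversion on K\"ahler surfaces}

In this section we prove Theorem \ref{T:surface}. Cohomology has rational coefficients throughout. A K\"ahler surface of algebraic dimension zero is bimeromorphic to a K3 surface or a torus \cite{bhpv}. By Corollary \ref{C:bimer} it is enough to treat these two classes. The main step is the following.

\begin{theorem}\label{T:open}
Let $\cx\to S$ be a family of K3 surfaces or of two dimensional tori over a polydisc, whose central fiber $X_0$ is projective. Then $X_s$ satisfies Bott inversion over $\bq$ for all $s$ near $0$.
\end{theorem}

We begin with the consequence of a nonzero exotic ring that we will contradict.

\begin{lemma}\label{L:char}
Suppose $\kx^*(X)\otimes\bq\neq0$. Then one can assign to each family $\cf$ on $X\times T$ a class $\tch(\cf)\in H^{even}(T)$, natural in $T$ and additive on exact triangles, such that
\begin{enumerate}
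\item $\tch(\co_{X\times T})=1$;
\item $\tch(\cf\otimes\cw)=\tch(\cf)\,ch(\cw)$ for every vector bundle $\cw$ on $T$;
\item $\tch(\cf)=0$ if the support of $\cf$ is finite over $T$.
\end{enumerate}
\end{lemma}

\begin{proof}
Since $1\notin I\otimes\bq$, there is a linear form $\theta$ on $\pi_0R(X)\otimes\bq$ which vanishes on $I$ and has $\theta(1)=1$. The rational class of $\cf$ has components $\cf_i\in H^i(T;\pi_iR(X)\otimes\bq)$. Put
$$
\tch(\cf)=\sum_j\theta(b^{-j}\cf_{2j}).
$$
By Lemma \ref{L:point} the components of a vector bundle $\cw$ are $ch_j(\cw)b^j$, which gives (1) and (2). The components of a family with finite support have coefficients in $I$, which gives (3).
\end{proof}

For a family $\cf$ on $X\times T$, let $A(\cf)\subset H^*(T)$ denote the subalgebra generated by the K\"unneth components of the ordinary Chern character $ch(\cf)\in H^*(X)\otimes H^*(T)$. We use the following theorem of Markman \cite[Corollary 2]{markman}.

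\begin{theorem}\label{T:markman}
Let $X_0$ be a projective K3 or abelian surface. Let $M$ be a moduli space of Gieseker stable sheaves on $X_0$ which is smooth and projective and has a universal sheaf $\ce$. Then $A(\ce)=H^*(M)$.
\end{theorem}

Fix a polarization of $X_0$. We take $M$ to be the moduli space of stable sheaves with
$$
\text{rank }7,\qquad c_1=0,\qquad c_2=n=92.
$$
These numbers are chosen only to make the dimension counts below work. The Euler characteristic $\chi=7\chi(\co_{X_0})-n$ is prime to $7$. So there are no strictly semistable sheaves, and $M$ is smooth and projective \cite{mukai}.

Shrink $S$ and choose a section $\sigma$ of $\cx\to S$. Choose integers $a,c$ with $a\chi+7c=1$. For a flat family $E$ of sheaves with the above invariants, define a line bundle on the parameter space by
$$
\lambda(E)=(\det R\Gamma(E))^{a}\otimes(\det E|_\sigma)^{c}.
$$
Scalars act on it with weight one. For algebraic families on $X_0$ we have $c_1(\lambda(E))\in A(E)$, by the Grothendieck--Riemann--Roch theorem.

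We first deform $M$ along with the surface. Compare \cite{pt} for deformations of this kind.

\begin{lemma}\label{L:moduli}
After shrinking $S$, there is a proper submersion $\cn\to S$ with central fiber $M$, which is an open subset of the relative moduli space of simple sheaves on $\cx/S$. It carries a universal sheaf $\ce$, and a flat family $E$ classified by a map $g$ to $\cn$ satisfies $E\cong g^*\ce\otimes\lambda(E)$.
\end{lemma}

\begin{proof}
The relative moduli space $\cm\to S$ of simple sheaves is a locally Hausdorff complex space \cite{ko}, and $M$ is open in its central fiber. For $E\in M$ the trace $Ext^2(E,E)\to H^2(\co)$ is an isomorphism, by Serre duality. It carries obstructions to deforming $E$ to obstructions to deforming $\det E$ \cite{mukai,bf}. The latter vanish, because the relative $Pic^0$ is smooth over $S$. So $\cm\to S$ is smooth along $M$.

If two points of $M$ cannot be separated in $\cm$, then by semicontinuity there is a nonzero map between the corresponding stable sheaves, and the points coincide. The set of inseparable pairs of distinct points is closed in $\cm\times\cm$, because the diagonal is locally closed. This set misses the compact set $M\times M$. So $M$ has a Hausdorff neighborhood, which we may take to meet the central fiber only in $M$. Since $M$ is compact, we can shrink this neighborhood and $S$ to obtain a proper submersion.

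Universal sheaves exist locally on $\cn$, and are unique up to tensoring with line bundles. Tensoring each with the inverse of its $\lambda$ removes this ambiguity and the scalar automorphisms. The resulting sheaves glue to $\ce$, and the last formula follows.
\end{proof}

Next we construct a test family. Let $Q=Gr_7(\mathbb C^N)\times(\bp^N)^4$ with $N$ large. Let $\cw$ and $\cl_1,\dots,\cl_4$ be the tautological bundles on $Q$, and let $\cl_j$ be trivial for $5\leq j\leq n$. In the total space of $\bigoplus_{i=1}^nHom(\cw,\cl_i)$, let $G$ be the open set of tuples $(\phi_1,\dots,\phi_n)$ such that
\begin{enumerate}
\item[(a)] for each $j\geq5$, the forms $\phi_1,\dots,\phi_4,\phi_j$ are linearly independent;
\item[(b)] for each subspace $V$ of the fiber of $\cw$ of dimension $0<d<7$, more than $nd/7$ of the forms $\phi_5,\dots,\phi_n$ are nonzero on $V$.
\end{enumerate}
Condition (a) fails in codimension $3$. If (b) fails for $V$, then at least $n/7-4$ of the forms vanish on $V$. So (b) fails in codimension at least
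$$
\min_{0<d<7}\bigl(d(n/7-4)-d(7-d)\bigr)>3.
$$
It follows that $H^i(Q)\cong H^i(G)$ for $i\leq4$.

Choose disjoint sections $x_5,\dots,x_n$ of $\cx\to S$. Let $T_s=X_s^4\times G$, and write $x_1,\dots,x_4$ for the four moving points. Define a sheaf on $X_s\times T_s$ by
\begin{equation}\label{E:test}
0\la E_s\la\co_{X_s}\boxtimes\cw\stackrel{\phi}{\la}\bigoplus_{i=1}^n\co_{x_i}\otimes\cl_i\la0.
\end{equation}
The map $\phi$ is surjective by (a), even where points collide. So the $E_s$ form a flat family of sheaves on the fibers of $\cx\to S$.

The members of the family $E_0$ are stable. Indeed, a subsheaf of $\co^7$ has slope at most zero, and if the slope is zero then its saturation is $V\otimes\co$ for a subspace $V$. If $0<\dim V=d<7$, then by (b) the intersection of $V\otimes\co$ with the kernel of $\phi$ has colength greater than $nd/7$. This is the required inequality of reduced Hilbert polynomials.

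\begin{lemma}\label{L:nontaut}
The class $ch_2(\cw)\in H^4(T_0)$ does not lie in $A(E_0)$.
\end{lemma}

\begin{proof}
Write $w_j=ch_j(\cw)$, and let $\ell\in H^2(\bp^N)$ be the first Chern class of the tautological line bundle. For $u\in H^*(X_0\times\bp^N)$, let $p(u)\in H^*(T_0)$ be the sum of the pullbacks of $u$ from the four factors $X_0\times\bp^N$.

Let $u$ run through a homogeneous basis of the cohomology of positive degree. A monomial of degree at most $4$ in the $w_j$ and the $p(u)$ has at most four factors $p(u)$. So these monomials are linearly independent in the cohomology of $X_0^4\times Q$, and therefore in that of $T_0$. Thus through degree $4$ these classes freely generate a graded commutative algebra $C$.

The algebra $A(E_0)$ is generated by the homogeneous components of the fiber integrals $\int_{X_0}ch(E_0)\,td(X_0)\,\alpha$, for $\alpha\in H^*(X_0)$. By \eqref{E:test} and Riemann--Roch such an integral equals
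$$
\Bigl(\int_{X_0}td(X_0)\,\alpha\Bigr)ch(\cw)-p(\alpha e^\ell)+\text{constant}.
$$
So through degree $4$ we have $A(E_0)\subset C$. Modulo the decomposable elements of $C$, its degree $4$ part consists of the classes
$$
\Bigl(\int_{X_0}td(X_0)\,\alpha\Bigr)w_2-p(\alpha_4+\alpha_2\ell+\alpha_0\ell^2/2),
$$
where $\alpha=\alpha_0+\alpha_2+\alpha_4$ is an even class. If the second term vanishes, then $\alpha=0$. So $w_2$ is not of this form.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:open}]
Choose a relatively compact open set $G'\subset G$ such that $H^i(G)\to H^i(G')$ is injective for $i\leq4$. Put $T'_s=X_s^4\times G'$, and restrict $E_s$ to $T_s'$. Simplicity is an open condition and $X_0^4\times\overline{G'}$ is compact. So for all $s$ near $0$ the family $E_s$ is classified by a map $g_s:T'_s\to\cn_s$, and
$$
E_s\cong g_s^*\ce_s\otimes\lambda(E_s).
$$

The families $\cx\to S$ and $\cn\to S$ are topologically trivial, and the characteristic classes of $\ce_s$, $E_s$ and $\lambda(E_s)$ are restricted from the total spaces. So the cohomological statements we have for $s=0$ hold for $s$ as well:
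$$
A(\ce_s)=H^*(\cn_s),\qquad c_1(\lambda(E_s))\in A(E_s),\qquad ch_2(\cw)\notin A(E_s).
$$
The first two, with the formula for $E_s$, show that $g_s^*H^*(\cn_s)\subset A(E_s)$.

Suppose that $\kx^*(X_s)\otimes\bq\neq0$, and let $\tch$ be given by Lemma \ref{L:char}. Applying it to \eqref{E:test} gives $\tch(E_s)=ch(\cw)$. On the other hand
$$
\tch(E_s)=g_s^*\bigl(\tch(\ce_s)\bigr)\cdot e^{c_1(\lambda(E_s))}\in A(E_s).
$$
Hence $ch_2(\cw)\in A(E_s)$, a contradiction.
\end{proof}

To pass from small deformations to all surfaces we use Verbitsky's description of orbit closures, a consequence of Ratner's theorem. We need its corrected form, given in the erratum to \cite{verb2}; see also \cite{bl}.

\begin{theorem}\label{T:orbit}
Let $\Lambda$ be a lattice of signature $(3,m)$ with $m\geq2$, and let $\Gamma\subset O(\Lambda)$ be a subgroup of finite index. Let $\Pi\subset\Lambda\otimes\br$ be an oriented positive $2$-plane. If $\Pi$ contains no nonzero rational vector, its $\Gamma$-orbit is dense in the space of oriented positive $2$-planes. If the rational vectors in $\Pi$ span a line, the closure of the orbit contains all positive planes through that line, with suitable orientations.
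\end{theorem}

\begin{proof}[Proof of Theorem \ref{T:surface}]
Let $X$ be a K3 surface or a two dimensional torus. Let $\Lambda=H^2(X;\bz)$, which has signature $(3,19)$ or $(3,3)$, and let $\Pi$ be the period plane of $X$. For a K3 surface take $\Gamma=O(\Lambda)$. For a torus take $\Gamma$ to be the image of $SL_4(\bz)$, which has finite index in $O(\Lambda)$.

Either $\Pi$ is rational or Theorem \ref{T:orbit} applies. In all cases the closure of $\Gamma\cdot\Pi$ contains a rational plane $\Pi_0$. By the surjectivity of the period map, $\Pi_0$ is the period of a surface $X_0$. Its Picard lattice is $\Pi_0^\perp\cap\Lambda$, which contains a positive class, so $X_0$ is projective.

The base of the Kuranishi family of $X_0$ is a neighborhood of $\Pi_0$ in the period domain. So there are points $s$, arbitrarily near $0$, at which the period of $X_s$ lies in $\Gamma\cdot\Pi$. For such $s$ we have $X_s\cong X$. For K3 surfaces this is the Torelli theorem \cite{bhpv}. For tori it holds because the period determines the complex structure on $\br^4/\bz^4$. The result now follows from Theorem \ref{T:open}.
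\end{proof}

Combining this with Theorem \ref{T:fibration}(2) we obtain many examples in higher dimensions.

\begin{corollary}
A complex torus satisfies Bott inversion over $\bq$ if it has a filtration by subtori whose successive quotients are projective or two dimensional. In particular this holds for every three dimensional torus which is not simple.
\end{corollary}

\section{The holomorphic $K$-theory of a general torus}

In this section we prove Theorem \ref{T:torus} and Corollary \ref{C:main}. Let $X$ be as in Theorem \ref{T:torus}. Let $\Phi$ be the Fourier--Mukai transform from $X$ to $\hat X$. It is an equivalence for every complex torus \cite{bbp}. By base change it is also an equivalence, natural in $T$, between families parametrized by $T$. Its inverse is the transform from $\hat X$ to $X$, followed by $(-1)^*[n]$.

\begin{lemma}\label{L:fiber}
Let $\cf$ be a coherent sheaf on $X$. Then $R^i\Phi(\cf)=0$ for $1<i<n$. The sheaf $R^n\Phi(\cf)$ has finite support, and it is zero if and only if $\cf$ has finite support.
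\end{lemma}

\begin{proof}
We recall the argument of \cite{voisin,verb1}. Since $X$ is K\"ahler, the hypothesis implies that its proper subvarieties are finite. Since $n\geq3$, it also implies that every sheaf has $c_1=c_2=0$ rationally. So all torsion free sheaves are slope semistable. By Bando and Siu \cite[Corollary 3]{bs}, a stable reflexive sheaf with these Chern classes is a unitary flat bundle. On a torus it must then be a line bundle in $Pic^0(X)$.

It follows that $\cf$ has a finite filtration whose quotients have finite support or have the form $I_Z\otimes L$, with $Z$ finite and $L\in Pic^0(X)$. If $\cf$ has positive rank we may assume that the last quotient is of the second kind. The transform of a sheaf with finite support lies in degree $0$, and $\Phi(L)$ is a skyscraper sheaf in degree $n$. So $\Phi(I_Z\otimes L)$ has cohomology only in degrees $1$ and $n$, and in degree $n$ it is a nonzero skyscraper sheaf. The lemma follows from the long exact sequences.
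\end{proof}

Now fix a point $t$ of a manifold $T$. Let $\ca$ be the Noetherian abelian category of germs of coherent sheaves on $X\times T$ along $X\times\{t\}$. Let $\ca_0$ be the Serre subcategory of germs whose support is finite over $T$, and define $\hat\ca_0$ in the same way for $\hat X$.

\begin{proposition}\label{P:exact}
The functor $\rho=R^n\Phi$ is an exact functor $\ca\to\hat\ca_0$. It induces an equivalence $\ca/\ca_0\simeq\hat\ca_0$, and it has the exact right inverse $\sigma(\cg)=\Phi^{-1}(\cg[-n])$.
\end{proposition}

\begin{proof}
We first show that $R^{n-1}\Phi$ vanishes on $\ca$, by induction on $\dim T$. The case of a point is Lemma \ref{L:fiber}, since $1<n-1$. Let $\tau$ be a local coordinate vanishing at $t$. A germ killed by a power of $\tau$ is an iterated extension of germs over $\{\tau=0\}$, to which the induction applies. So we may assume that $\tau$ is injective on $\cf$. The exact sequence
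$$
R^{n-1}\Phi(\cf)\stackrel{\tau}{\la}R^{n-1}\Phi(\cf)\la R^{n-1}\Phi(\cf/\tau\cf)=0
$$
and Nakayama's lemma complete the induction.

Since $R^i\Phi=0$ for $i>n$, it follows that $\rho$ is exact and commutes with restriction to the fiber over $t$. By Lemma \ref{L:fiber}, $\rho$ takes values in $\hat\ca_0$ and its kernel is $\ca_0$.

A sheaf in $\hat\ca_0$ has no higher direct images under the transform from $\hat X$ to $X$. So $\sigma$ is an exact functor to $\ca$, and $\rho\sigma=1$. The truncation $\Phi(\cf)\to R^n\Phi(\cf)[-n]$ gives a natural map $\cf\to\sigma\rho(\cf)$, which becomes an isomorphism on applying $\rho$. Its kernel and cokernel therefore lie in $\ca_0$. Thus $\rho$ and $\sigma$ induce inverse equivalences.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:torus}]
Consider the map
$$
\kf(X)\vee\kf(\hat X)\la\kh(X)
$$
given by the inclusion and by $\cg\mapsto\Phi^{-1}(\cg[-n])$. It is the realization of a map of presheaves. Since $X\times T$ is a manifold, the three categories of germs of perfect complexes have bounded $t$-structures, with hearts $\ca_0$, $\hat\ca_0$ and $\ca$. By the theorem of the heart \cite{barwick}, the map on stalks is
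$$
K(\ca_0)\vee K(\hat\ca_0)\la K(\ca).
$$
This is an equivalence by Proposition \ref{P:exact} and Quillen's localization theorem. The first statement of the theorem now follows from (R2) and Proposition \ref{P:fin}. After inverting $b$, the first summand gives the ideal $I$. So $\kx^*(X)\cong\pi_*R(X)/I\cong KU_*(\hat X)$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{C:main}]
Compact curves are projective, and surfaces are covered by Theorem \ref{T:surface}. For $n\geq3$ let $X$ be as in Theorem \ref{T:torus}. Let $\tilde X$ be its blowup at the points of order dividing two, and let $Y=\tilde X/\pm1$ be the Kummer manifold. It is a simply connected K\"ahler manifold, and it deforms to the Kummer manifold of an abelian variety.

The map $\tilde X\to Y$ is finite, and hence locally projective. If $Y$ satisfied Bott inversion over $\bq$, then so would $\tilde X$ and $X$, by parts (1) and (3) of Theorem \ref{T:fibration}. This contradicts Theorem \ref{T:torus}.
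\end{proof}

\end{document}
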